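\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\begin{document}
\begin{center}
{\Large\bf A short proof of Watanabe's theorem and of his two hypotheses on $O$-subexponential infinitely divisible distributions\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\noindent{\bf Abstract}. Let $\mu$ be an $O$-subexponential infinitely divisible distribution on the line. Watanabe proved that the set of $t>0$ with $\mu^{t*}\in\mathcal{L}(\gamma)$ is empty, the whole half line, or the set of positive multiples of one number, and he characterized the second case by the L\'evy measure. We derive his theorem from one elementary estimate, using the signed convolution inverse of a compound Poisson distribution. The same argument shows that the third case never occurs. This proves the two hypotheses that he left open for $\gamma>0$.

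\section{Introduction and results}

We write $\mathbb R_+=[0,\infty)$, $\mathbb N=\{1,2,\dots\}$ and $y^+=\max(y,0)$. A measure $\xi$ on $\mathbb R$ has tail $\bar\xi(x):=\xi((x,\infty))$ and transform $\widehat\xi(s):=\int e^{sx}\xi(dx)$, where this exists. Its convolution powers are $\xi^{n*}$, and $\xi^{0*}=\delta_0$ is the unit mass at $0$. The total variation measure of a signed measure $\eta$ is $|\eta|$. The symbols $O$, $o$ and $\sim$ refer to $x\to\infty$, and $f\asymp g$ means that $f=O(g)$ and $g=O(f)$.

Let $\gamma\ge0$, and let $\rho$ be a distribution on $\mathbb R$ whose tail is everywhere positive. The exponential class $\mathcal L(\gamma)$ and the $O$-subexponential class $\mathcal{OS}$ are defined by
\begin{align*}
\rho\in\mathcal L(\gamma)&\iff \bar\rho(x+a)\sim e^{-\gamma a}\bar\rho(x)\ \text{ for all }a\in\mathbb R,\\
\rho\in\mathcal{OS}&\iff \overline{\rho^{2*}}(x)\asymp\bar\rho(x).
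\end{align*}
The infinitely divisible distributions on $\mathbb R$ form the class $\mathcal{ID}$. Given $\mu\in\mathcal{OS}\cap\mathcal{ID}$ with L\'evy measure $\nu$, put
$$c:=\bar\nu(1),\qquad \nu_1:=c^{-1}\nu|_{(1,\infty)},\qquad \mu_1:=e^{-c}\sum_{k=0}^\infty\frac{c^k}{k!}\nu_1^{k*},$$
and
$$n_0:=\min\{n\in\mathbb N:\nu_1^{n*}\in\mathcal{OS}\}.$$
These definitions make sense by Lemma \ref{tails}. We study the set
$$T(\mu,\gamma):=\{t>0:\mu^{t*}\in\mathcal L(\gamma)\},$$
where $(\mu^{t*})_{t>0}$ is the convolution semigroup generated by $\mu$.

The problem goes back to the conjecture of Embrechts and Goldie \cite{eg} that $\rho^{n*}\in\mathcal L(\gamma)$ forces $\rho\in\mathcal L(\gamma)$. Shimura and Watanabe \cite{sw2} disproved it. It fails even if $\rho^{n*}\in\mathcal{OS}$, by examples of Xu et al.\ \cite{xfw} for $\gamma=0$ and of Watanabe \cite{w2} for $\gamma>0$. In \cite{w3}, Watanabe asked whether infinite divisibility restores it. He formulated the following statements, each for all $\mu\in\mathcal{OS}\cap\mathcal{ID}$ and all $n\in\mathbb N$.

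\medskip
{\sc Hypothesis I}. If $n\in T(\mu,\gamma)$, then $n+1\in T(\mu,\gamma)$.

{\sc Hypothesis II}. If $n\in T(\mu,\gamma)$, then $1\in T(\mu,\gamma)$.

{\sc Hypothesis I'}. If $n,n+1\in T(\mu,\gamma)$, then $n+2\in T(\mu,\gamma)$.

{\sc Hypothesis II'}. If $n,n+1\in T(\mu,\gamma)$, then $1\in T(\mu,\gamma)$.

\medskip
Let $\mathcal A(\gamma)$, $\mathcal B(\gamma)$ and $\mathcal C(\gamma)$ consist of those $\mu\in\mathcal{OS}\cap\mathcal{ID}$ for which $T(\mu,\gamma)$ equals $(0,\infty)$, $\emptyset$, and $a_0\mathbb N$ for some $a_0>0$, respectively. The main result of \cite{w3}, Theorem 1.1 there, has two parts. The first says that these three classes exhaust $\mathcal{OS}\cap\mathcal{ID}$, so that Hypotheses I' and II' hold. The second is assertion (ii) below. We prove both parts, the first in a stronger form.

\begin{theo}\label{main}
Let $\gamma\ge0$ and $\mu\in\mathcal{OS}\cap\mathcal{ID}$.

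(i) Either $\mu\in\mathcal A(\gamma)$ or $\mu\in\mathcal B(\gamma)$.

(ii) We have $\mu\in\mathcal A(\gamma)$ exactly when
\begin{equation}\label{crit}
\lim_{x\to\infty}\frac{e^{-\gamma a}\overline{\nu_1}(x-a)-\overline{\nu_1}(x)}{\overline{\nu_1^{n_0*}}(x)}=0\qquad\text{for all }a\ge0.
\end{equation}
In that case, for $n\in\mathbb N$, the distribution $\nu_1^{n*}$ lies in $\mathcal L(\gamma)\cap\mathcal{OS}$ if and only if $n\ge n_0$.
\end{theo}

\begin{cor}\label{hyp}
For every $\gamma\ge0$, the class $\mathcal C(\gamma)$ is empty and Hypotheses I, II, I' and II' all hold.
\end{cor}

\begin{rem}
In \cite{w3} the case $T(\mu,\gamma)=a_0\mathbb N$ is excluded for $\gamma=0$, but for $\gamma>0$ only under further conditions on $\nu_1$ (Propositions 1.1--1.3 there). Earlier, Cui et al.\ \cite{cwx} showed for $\mu$ on $\mathbb R_+$ that $\mu\in\mathcal L(\gamma)$ implies $\nu_1^{n*}\in\mathcal L(\gamma)$ for $n\ge n_0$, assuming that $\liminf_{x\to\infty}\overline{\nu_1^{k*}}(x-a)/\overline{\nu_1^{k*}}(x)\ge e^{\gamma a}$ for all $k\in\mathbb N$ and $a>0$. Theorem \ref{main} removes these conditions. One cannot replace (\ref{crit}) by $\nu_1\in\mathcal L(\gamma)$, as the examples in \cite{xfw,xwcy} show.
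\end{rem}

The idea is to recover the L\'evy measure from $\mu_1^{t*}$ at a single time $t$. With $D\xi(dx):=x\,\xi(dx)$, we have
\begin{equation}\label{idea}
D\mu_1^{t*}=ct\,(D\nu_1)*\mu_1^{t*},\qquad ct\,D\nu_1=(D\mu_1^{t*})*(\mu_1^{t*})^{-1},
\end{equation}
where the convolution inverse is a signed measure dominated by a multiple of $\mu_1^{t*}$. Lemma \ref{key} shows that a relation $D\rho=(D\xi)*\eta$ carries a condition of type (\ref{crit}) from $\xi$ to $\rho$, and it asks nothing of $\eta$ except a tail bound. It therefore applies to both identities in (\ref{idea}), and the theorem follows.

The first identity is the classical equation of Steutel \cite{st}; see also \cite{agk}. On the integers, $D$ corresponds to differentiating a generating function. This is an old device for comparing the asymptotics of a sequence with those of its exponential or logarithm; for that subject see \cite{cnw,eh,eo}. Our contribution is Lemma \ref{key} and its use in both directions.

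\begin{rem}
The proof in \cite{w3} and ours start from the same two known reductions, Lemmas \ref{tails} and \ref{pakes} below. From there, \cite{w3} studies subsequential limits of tail ratios and a four-term decomposition of convolution tails. It obtains a closure lemma and, by an extension of Wiener's approximation theorem, a cancellation lemma. It then sums the Poisson series with a Kesten-type bound, takes a limit $t\downarrow0$, and classifies the semigroup $T(\mu,\gamma)$. Section 3 replaces all of these steps. No result proved in \cite{w3} is used.
\end{rem}

\section{Preliminaries}

From now on $\gamma\ge0$ and $\mu\in\mathcal{OS}\cap\mathcal{ID}$ are fixed, and $C$ is a constant that may change from line to line.

Let $\zeta\in\mathcal{OS}$, and let $\xi,\eta$ be finite measures. Since tails are bounded and monotone, $\bar\xi=O(\bar\zeta)$ means that $\bar\xi\le C\bar\zeta$ on all of $\mathbb R$. Inserting such bounds in $\overline{\xi*\eta}(x)=\int\bar\xi(x-y)\eta(dy)$, one factor at a time, gives
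\begin{equation}\label{conv}
\bar\xi=O(\bar\zeta),\quad\bar\eta=O(\bar\zeta)\quad\Longrightarrow\quad\overline{\xi*\eta}=O(\overline{\zeta^{2*}})=O(\bar\zeta).
\end{equation}
In particular, a distribution $\rho$ on $\mathbb R_+$ with $\bar\rho\asymp\bar\mu$ is in $\mathcal{OS}$. Also $\bar\mu(x-1)\bar\mu(1)\le\overline{\mu^{2*}}(x)\le C\bar\mu(x)$, so by iteration there is $K>1$ with
\begin{equation}\label{shift}
\bar\mu(x-y)\le K^{1+y^+}\bar\mu(x)\qquad(x,y\in\mathbb R).
\end{equation}

The next two lemmas reduce the problem to $\mu_1$. The first is due to Shimura and Watanabe \cite{sw1} on $\mathbb R_+$ and to Watanabe and Yamamuro \cite{wy} on $\mathbb R$. The second is a case of a result of Pakes \cite{p}.

\begin{lem}\label{tails}
We have $c>0$ and $n_0<\infty$. For all $t>0$ and $n\ge n_0$,
$$\overline{\mu^{t*}}\asymp\overline{\mu_1^{t*}}\asymp\overline{\nu_1^{n*}}\asymp\bar\mu.$$
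\end{lem}

\begin{lem}\label{pakes}
For every $t>0$, $\mu^{t*}\in\mathcal L(\gamma)$ if and only if $\mu_1^{t*}\in\mathcal L(\gamma)$.
\end{lem}

In \cite{w3} these reductions are quoted without proof, and a reader who accepts them can go on to Section 3. For completeness we prove them by standard arguments: absorption for the first (compare \cite{sw1,cwx}) and compactness for the second (compare \cite{w2,w3}).

Write $\mu=\mu_1*\mu_2$, reading $\mu_1$ as $\delta_0$ if $c=0$. The L\'evy measure of $\mu_2\in\mathcal{ID}$ vanishes on $(1,\infty)$. Hence, by Theorem 25.17 of Sato \cite{s},
\begin{equation}\label{sato}
\widehat{\mu_2^{t*}}(s)\text{ converges absolutely and is nonzero for }t>0,\ \operatorname{Re}s\ge0.
\end{equation}

\begin{proof}[Proof of Lemma \ref{tails}]
Choose $b$ with $\overline{\mu_2}(-b)>0$. Then $\overline{\mu_1}(x)\overline{\mu_2}(-b)\le\bar\mu(x-b)$, so $\overline{\mu_1}\le C\bar\mu$ by (\ref{shift}). By (\ref{shift}) and (\ref{sato}), for large $A$ and all $x$,
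$$\bar\mu(x)\le\overline{\mu_1}(x-A)+C\bar\mu(x)\int_{(A,\infty)}K^{y}\mu_2(dy)\le\overline{\mu_1}(x-A)+\tfrac12\bar\mu(x).$$
Thus $\overline{\mu_1}(x)\ge\bar\mu(x+A)/2$. It follows that $\overline{\mu_1}\asymp\bar\mu$ and $c>0$.

Put $p_k:=e^{-c}c^k\,\overline{\nu_1^{k*}}/k!$. Then $\sum p_k=\overline{\mu_1}$, and $\sum2^kp_k=e^c\,\overline{\mu_1^{2*}}\le C\overline{\mu_1}$ by (\ref{conv}). So $\sum_{k>N}p_k\le\overline{\mu_1}/2$ for some $N\in\mathbb N$. As $\overline{\nu_1^{k*}}$ increases with $k$, we get $\overline{\mu_1}\le2\overline{\nu_1^{N*}}$. On the other hand, for all $n\in\mathbb N$ and $t>0$, the Poisson series and (\ref{conv}) give
$$\overline{\nu_1^{n*}}=O(\overline{\mu_1^{t*}}),\qquad\overline{\mu_1^{t*}}\le\overline{\mu_1^{\lceil t\rceil*}}=O(\bar\mu).$$
Hence $\overline{\nu_1^{N*}}\asymp\overline{\mu_1^{t*}}\asymp\bar\mu$ and $n_0\le N$. By (\ref{conv}) with $\zeta=\nu_1^{n_0*}$ we have $\overline{\nu_1^{N*}}=O(\overline{\nu_1^{n_0*}})$, so $\overline{\nu_1^{n*}}\asymp\bar\mu$ for all $n\ge n_0$. Finally, by (\ref{shift}) and (\ref{sato}),
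$$\overline{\mu^{t*}}(x)\asymp\int\bar\mu(x-y)\mu_2^{t*}(dy)\asymp\bar\mu(x).$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pakes}]
Put $\rho:=\mu_1^{t*}$, $\sigma:=\mu_2^{t*}$ and
$$h(x):=\overline{\mu^{t*}}(x)=\int\bar\rho(x-y)\sigma(dy).$$
By Lemma \ref{tails} and (\ref{shift}), the integrand divided by either $\bar\rho(x)$ or $h(x)$ is at most $CK^{y^+}$, which is $\sigma$-integrable. If $\rho\in\mathcal L(\gamma)$, dominated convergence gives $h\sim\widehat\sigma(\gamma)\bar\rho$, and so $\mu^{t*}\in\mathcal L(\gamma)$.

Conversely, let $\mu^{t*}\in\mathcal L(\gamma)$. By Helly's principle, any sequence tending to $\infty$ has a subsequence $(x_n)$ along which $\widehat\sigma(\gamma)\bar\rho(x_n+u)/h(x_n)$ converges for all $u$, say to $m(u)$. It suffices to show that $m(0)=1$, since then again $h\sim\widehat\sigma(\gamma)\bar\rho$. The function $m$ is nonincreasing, $0\le m(u)\le Ce^{-\gamma u}$, and dominated convergence gives
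$$\int m(u-y)\sigma(dy)=\widehat\sigma(\gamma)e^{-\gamma u}\qquad(u\in\mathbb R).$$
If $\gamma=0$, letting $u\to\pm\infty$ gives $m(\pm\infty)=1$, so $m\equiv1$.

If $\gamma>0$, put $f(u):=e^{\gamma u}m(u)-1$ and $\tau(dy):=e^{\gamma y}\sigma(dy)$. Then $f$ is bounded and $f*\tau=0$. By (\ref{sato}), the Fourier transform of $\tau$ is smooth and has no zeros. Dividing by it, we can write any Schwartz function $\phi$ with compactly supported Fourier transform as $\tau*\psi$ with $\psi$ Schwartz. Hence $f*\phi=0$. Such functions include an approximate identity $n\phi(n\,\cdot)$, so $f$ vanishes at its continuity points. As $m$ is monotone, $m(u)=e^{-\gamma u}$ for all $u$.
\end{proof}

\section{Convolution lemmas}

For $t\in\mathbb R$ define the finite signed measure
$$\pi_t:=e^{-ct}\sum_{k=0}^\infty\frac{(ct)^k}{k!}\nu_1^{k*}.$$
Directly from the series, for $t>0$,
\begin{equation}\label{inv}
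\pi_t=\mu_1^{t*},\qquad\pi_t*\pi_{-t}=\delta_0,\qquad|\pi_{-t}|\le e^{2ct}\pi_t.
\end{equation}
Recall that $D\xi(dx)=x\,\xi(dx)$. Identities involving $D$ concern measures on $\mathbb R_+$ and are understood on bounded sets, so no moment condition is needed.

\begin{lem}\label{ident}
For $n\in\mathbb N$ and $t>0$,
\begin{align}
D\nu_1^{n*}&=(D\nu_1)*(n\,\nu_1^{(n-1)*}),\label{d1}\\
D\pi_t&=(D\nu_1)*(ct\,\pi_t),\label{d2}\\
D\nu_1&=(D\pi_t)*((ct)^{-1}\pi_{-t}).\label{d3}
\end{align}
\end{lem}

\begin{proof}
Writing $x=y+z$ gives $D(\xi*\eta)=(D\xi)*\eta+\xi*(D\eta)$, and (\ref{d1}) follows by induction. Summing (\ref{d1}) with the Poisson weights gives (\ref{d2}). Convolving (\ref{d2}) with $\pi_{-t}$ gives (\ref{d3}).
\end{proof}

For $a\ge0$ and a distribution $\xi$, put
$$\Delta_a\xi(x):=e^{-\gamma a}\bar\xi(x-a)-\bar\xi(x).$$

\begin{lem}\label{key}
Let $\xi,\rho$ be distributions on $\mathbb R_+$, and let $\eta$ be a finite signed measure on $\mathbb R_+$, such that
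$$D\rho=(D\xi)*\eta,\qquad\bar\xi=O(\bar\mu),\qquad\overline{|\eta|}=O(\bar\mu).$$
If $a\ge0$ and $\Delta_a\xi=o(\bar\mu)$, then $\Delta_a\rho=o(\bar\mu)$.
\end{lem}

\begin{proof}
For $x>0$, integrate $s^{-1}1_{(x,R]}(s)$ against both sides of $D\rho=(D\xi)*\eta$ and let $R\to\infty$. Bounded convergence gives
$$\bar\rho(x)=\iint g_{x,z}(y)\,\xi(dy)\,\eta(dz),\qquad g_{x,z}(y):=\frac{y}{y+z}\,1_{\{y+z>x\}}.$$
Let $x>a$. Both $g_{x,z}(y+a)$ and $g_{x-a,z}(y)$ vanish unless $y+z>x-a$, and in that case
$$0\le g_{x,z}(y+a)-g_{x-a,z}(y)=\frac{az}{(y+z)(y+z+a)}\le\frac ax.$$
Therefore
\begin{equation}\label{split}
|\Delta_a\rho(x)|\le\int|J(x,z)|\,|\eta|(dz)+\frac ax\,\overline{\xi*|\eta|}(x-a),
\end{equation}
where
$$J(x,z):=\int\bigl(e^{-\gamma a}g_{x,z}(y+a)-g_{x,z}(y)\bigr)\,\xi(dy).$$
Given $\epsilon>0$, choose $A>0$ with $|\Delta_a\xi(v)|\le\epsilon\bar\mu(v)$ for $v\ge A$. We claim that, for all large $x$,
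\begin{equation}\label{claim}
|J(x,z)|\le\epsilon\,\bar\mu(x-z)\qquad\text{for every }z\ge0.
\end{equation}

Suppose first that $x-z\ge A$. The function $g_{x,z}$ is left-continuous, vanishes on $[0,x-z]$, and increases to $1$. So $g_{x,z}(y)=\theta([0,y))$ for a distribution $\theta$ on $[x-z,\infty)$. By Fubini's theorem, $J(x,z)=\int\Delta_a\xi(v)\,\theta(dv)$. This gives (\ref{claim}), because $\bar\mu$ is nonincreasing.

Suppose next that $x-z<A$, with $x>A$. Both terms in the integrand of $J$ lie between $0$ and $g_{x,z}(y+a)$, so
$$|J(x,z)|\le\int\frac{y+a}{y+a+x-A}\,\xi(dy).$$
The right side does not depend on $z$ and tends to $0$ as $x\to\infty$. For large $x$ it is thus at most $\epsilon\bar\mu(A)\le\epsilon\bar\mu(x-z)$. This proves (\ref{claim}).

Inserting (\ref{claim}) in (\ref{split}) and using (\ref{conv}) and (\ref{shift}), we get, for large $x$,
$$|\Delta_a\rho(x)|\le\epsilon\,\overline{\mu*|\eta|}(x)+\frac ax\,\overline{\xi*|\eta|}(x-a)\le C\Bigl(\epsilon+\frac1x\Bigr)\bar\mu(x).$$
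Since $C$ does not depend on $\epsilon$, the lemma follows.
\end{proof}

\section{Proof of results}

\begin{proof}[Proof of Theorem \ref{main}]
Say that a distribution $\xi$ has property (P) if $\Delta_a\xi=o(\bar\mu)$ for all $a\ge0$. When $\bar\xi\asymp\bar\mu$, this is the same as $\xi\in\mathcal L(\gamma)$. So, by Lemmas \ref{tails} and \ref{pakes}, $t\in T(\mu,\gamma)$ if and only if $\pi_t$ has (P), and (\ref{crit}) holds if and only if $\nu_1$ has (P). By Lemma \ref{tails} and (\ref{inv}), the tails of $\pi_t$, of $|\pi_{-t}|$ and of every $\nu_1^{k*}$ are $O(\bar\mu)$. Hence Lemma \ref{key} applies to each identity of Lemma \ref{ident}.

If $T(\mu,\gamma)$ contains some $t$, then $\pi_t$ has (P). By (\ref{d3}) so does $\nu_1$, which is (\ref{crit}). If (\ref{crit}) holds, then $\nu_1$ has (P). By (\ref{d2}) so does $\pi_t$ for every $t>0$. Thus
$$T(\mu,\gamma)\ne\emptyset\quad\Longrightarrow\quad(\ref{crit})\quad\Longrightarrow\quad T(\mu,\gamma)=(0,\infty),$$
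which proves (i) and the first statement of (ii).

Finally, under (\ref{crit}) every $\nu_1^{n*}$ has (P), by (\ref{d1}). If $n\ge n_0$, then $\overline{\nu_1^{n*}}\asymp\bar\mu$, so $\nu_1^{n*}\in\mathcal L(\gamma)\cap\mathcal{OS}$. If $n<n_0$, then $\nu_1^{n*}\notin\mathcal{OS}$ by the minimality of $n_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyp}]
By Theorem \ref{main}(i), a nonempty $T(\mu,\gamma)$ equals $(0,\infty)$. This rules out $T(\mu,\gamma)=a_0\mathbb N$ and gives all four hypotheses.
\end{proof}

\end{document}
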